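\documentclass[aip,preprint]{revtex4-1}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\eps}{\epsilon}
\newcommand{\xS}{x_{\rm S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{The Multi-bounce Resonance of a Rolling Ball: Friction Thresholds and the Number of Windows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Goodman, Rahman, Bellanich and Morrison built a landscape on which a rolling ball imitates the two-bounce resonance of solitary waves. We prove that, for weak coupling, this system has resonance windows of every order, and we determine which of them survive viscous friction. No small-slope approximation is made. The $n$-bounce windows disappear when the friction coefficient $\mu$ reaches, to leading order, $\mu_*/(n-1)$, with $\mu_*$ explicit. We also find the limit of $\mu^{n-1}N_n$, where $N_n$ is the number of $n$-bounce windows. The damped collective-coordinate model of kink-antikink collisions is a special case.
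\end{abstract}
\maketitle

\textbf{Two solitary waves can collide, stay bound for a few more collisions, and then fly apart. The initial speeds that lead to a given number of collisions form intervals called windows. A ball rolling in a suitably carved valley has been filmed doing the same thing, but friction appeared to erase most of the windows. We work out what friction leaves. The ball can store only a certain amount of energy in its sideways rocking, and each further bounce uses a fixed share of it. Windows therefore close one order at a time, at friction levels in the ratios $1:\frac12:\frac13:\cdots$.}

\section{Introduction}

A slow kink and antikink of the $\varphi^4$ equation usually capture each other, but for speeds in an \emph{$n$-bounce window} they separate after exactly $n$ collisions. Goodman, Rahman, Bellanich and Morrison\cite{GRBM} proposed a tabletop version. They designed a surface on which a rolling ball obeys, when slopes are small, a \emph{collective coordinate} (CC) model of the collision. They reported five two-bounce trajectories and one with three bounces. From simulations, they expected viscous friction to spare little beyond the two-bounce windows.

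Their evidence leaves three questions open. Do the unapproximated equations of the ball have windows? Which orders survive a given friction? How many windows are there?

We answer these questions when the coupling $\eps$ between longitudinal and transverse motion is weak. Theorem~\ref{thm:threshold} locates the threshold for $n$-bounce windows at $\mu=\mu_*/(n-1)$. Theorem~\ref{thm:count} counts the windows. For the CC model with transverse frequency $\omega$, in the limit of a distant launch,
\begin{equation}
\mu_*=\frac{\pi}{\sqrt2}\,\eps^2e^{-2\sqrt2\,\omega},
\qquad
N_2\sim\frac{\omega}{\pi\mu}\ln\frac{2}{1+\mu/\mu_*}.
\label{headline}
\end{equation}
The expectation of Ref.~\onlinecite{GRBM} is exactly right for $\frac12<\mu/\mu_*<1$, where two-bounce windows are the only resonance windows. For $\mu/\mu_*<2\sqrt3-3\approx0.46$, however, there are of order $\mu^{-2}$ three-bounce windows, against $\mu^{-1}$ with two bounces.

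Section~\ref{sec:history} reviews earlier work, and Section~\ref{sec:model} gives the model and the theorems. Section~\ref{sec:map} reduces the motion to an iterated map with controlled errors. Sections~\ref{sec:threshold} and~\ref{sec:count} prove the theorems, and Section~\ref{sec:end} proposes an experiment.

\section{Historical motivation}
\label{sec:history}

\subsection*{Windows and iterated maps}

In 1983, Campbell, Schonfeld and Wingate\cite{CSW} attributed the windows to energy stored temporarily in an internal mode. Anninos et al.\cite{AOM} later found their fractal arrangement numerically. In 2002, Goodman, Holmes and Weinstein\cite{GHW} applied Melnikov theory to a two-mode kink-defect model and derived a radiative damping term for it.

Goodman and Haberman\cite{GH} and Goodman\cite{G08} then reduced the undamped CC model to an iterated map by matched asymptotics. The latter paper notes that the multi-pulse Melnikov theory of Camassa et al.\cite{CKT} gives a rigorous route at weak coupling, and discusses how to insert radiative losses into the map. Lemmas~\ref{lem:bounce} and~\ref{lem:exc} below extend this map, including its time-of-flight formula, to a damped ball on a steep surface. Gomide, Guardia and Seara\cite{GGS} proved the existence and asymptotics of the critical velocity for the conservative kink-defect model.

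\subsection*{Studies of dissipation}

In 2018, Dorey and Roma\'nczukiewicz\cite{DR} found numerically that all windows close once the internal mode decays fast enough. Campos and Mohammadi\cite{CM} observed that higher-order windows are suppressed more strongly. In 2026, Campos, Mohammadi and Simas\cite{CMS} used a phenomenological map, with the gain and loss at each bounce as inputs, to argue that the hierarchy ends when loss exceeds gain. These studies are numerical or heuristic. We know of no earlier proof of a damping threshold or of an asymptotic count of the surviving windows.

Two of our tools are borrowed. The nested intervals of Section~\ref{sec:threshold} are in the spirit of the analysis of the Sitnikov problem.\cite{Moser} The idea of labeling a long passage by its duration, used in Section~\ref{sec:count}, is Shilnikov's.\cite{Shil}

\section{The rolling ball and its windows}
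\label{sec:model}

\subsection{The mathematical model}

Let the center of the ball be constrained to the surface of height $\delta h(x,y)$, where
\begin{equation}
h=U(x)+\tfrac12\omega^2y^2+\eps ye^{-x},\qquad U(x)=e^{-\alpha x}-e^{-x},\qquad 1<\alpha\le2.
\end{equation}
After scaling and reflection, the surface milled in Ref.~\onlinecite{GRBM} has this form, with $\alpha\approx1.27$, $\omega^2\approx\frac12$, $\delta\approx1$ and $\eps\approx\frac14$.

The ball used there was rubber-coated, and we adopt the standard rubber model, in which it neither slips nor twists.\cite{KE} A uniform ball of mass $m$ and radius $\ell$ then has angular velocity $\mathbf n\times\mathbf v/\ell$, where $\mathbf n$ is the unit normal and $\mathbf v$ is the velocity of the center. Since $\dot{\mathbf n}\times\mathbf v$ is normal, the tangential torque balance gives a tangential contact force $-\frac25m\dot{\mathbf v}_{\rm tan}$. The center therefore moves exactly like a particle under gravity $5g/7$. Adding a drag proportional to $\mathbf v$ and rescaling time, we find that $\mathbf r=(x,y)$ satisfies
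\begin{equation}
\ddot{\mathbf r}+\mu\dot{\mathbf r}+\Lambda\nabla h=0,
\qquad
\Lambda=\frac{1+\delta^2\,\dot{\mathbf r}\cdot(\nabla^2h)\dot{\mathbf r}}{1+\delta^2|\nabla h|^2},
\label{ode}
\end{equation}
where $\nabla^2h$ is the Hessian. This is the full equation of Ref.~\onlinecite{GRBM} with friction added. The case $\delta=0$, $\alpha=2$ is the damped CC model. The energy obeys
\begin{equation}
H=\cT+h,\qquad \cT=\tfrac12\bigl(|\dot{\mathbf r}|^2+\delta^2\dot h^2\bigr),\qquad \dot H=-2\mu\cT.
\label{energy}
\end{equation}
We fix $\alpha$, $\omega>0$ and $\delta\ge0$, and take $\eps,\mu>0$ small.

Put $y=\eps a$, $w=\dot a+i\omega a$ and $u=e^{-x}$. At $\eps=\mu=0$, the $x$ equation has a zero-energy separatrix $\xS(t)$. It is even, with $\xS(0)=0$ and $e^{-\xS}\sim2/t^2$. Along it,
\begin{equation}
\ddot a+\Lambda_0(\omega^2a+u)=0,\qquad \Lambda_0=\frac{1+\delta^2U''\dot x^2}{1+\delta^2U'^2}.
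\label{linear}
\end{equation}
Because $u$ and $\Lambda_0-1$ are integrable in time, $e^{-i\omega t}w$ has limits $z^\pm$ as $t\to\pm\infty$. They are related by an affine map
\[
z^+=\Phi(z^-)=Sz^-+b,
\]
with $S$ real-linear and invertible. Time reversal sends $(z^-,z^+)$ to $(-\overline{z^+},-\overline{z^-})$. Hence $\Phi(-\bar b)=0$, and
\begin{equation}
\Phi(s\bar b)=(1+s)b\qquad\text{for real }s.
\label{line}
\end{equation}

We assume throughout that $b\ne0$. The Appendix proves this for $\delta=0$, and for all $\delta$ outside a discrete set. Define
\begin{equation}
H_*=\tfrac12\eps^2|b|^2,\qquad
D=2\int_0^\infty\sqrt{-2U(1+\delta^2U'^2)}\,dx,\qquad
\mu_*=\frac{H_*}{D}.
\end{equation}
Here $H_*$ is the energy that a first bounce deposits in the transverse motion. Since $D=\int2\cT\,dt$ along the separatrix, $\mu D$ is the frictional cost of one bounce. In the CC model, $e^{\xS}=1+t^2/2$, so $b=-\sqrt2\pi e^{-\sqrt2\omega}$ and $D=\sqrt2\pi$. This gives $\mu_*$ in \eqref{headline}.

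\subsection{Effects of dissipation}

The ball is launched from $(x,y)=(L,0)$ with velocity $(-v,0)$, where $0<v\le1$ and $L$ is large. A \emph{bounce} is a visit to $x<L$, and an \emph{excursion} is a visit to $x>L$. Let $T_j$ be the duration of the excursion following the $j$th bounce.

Under viscous friction the ball cannot reach infinity, so escape needs a convention. Fix $\kappa>0$. The ball \emph{escapes after $n$ bounces} if $T_n$ is the first duration to exceed $\kappa/\mu$. Neither the thresholds nor the limiting counts will depend on $\kappa$. An \emph{$n$-bounce window} is a maximal open interval of such speeds $v$, and $N_n$ is the number of these windows.

\begin{theorem}
\label{thm:threshold}
Fix $\kappa>0$ and $0<\eta<1$. For each sufficiently large $L$ there are $\gamma_0,C>0$ such that the following hold whenever $\eps^2+\mu<\gamma_0$ and $n\ge2$.
\begin{enumerate}
\item[(i)] If $(n-1)\mu\le(1-\eta)\mu_*$, there is an $n$-bounce window.
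\item[(ii)] If $(n-1)\mu\ge(1+\eta)\mu_*$ and $n\le1/\eta$, no launch escapes after $n$ or more bounces.
\item[(iii)] No launch escapes after more than $C(1+\mu_*/\mu)$ bounces.
\end{enumerate}
\end{theorem}

Since $\eta$ is arbitrary, the threshold $\mu_*/(n-1)$ is asymptotically sharp for every $n$. Part~(i) is uniform in $n$. On one fixed surface, therefore, windows of all orders open as $\mu\to0$, and the highest order is comparable to $1/\mu$.

To state the count, let $\xS(t_L)=L$ with $t_L>0$. Let $b_L$ be the amplitude $z^+$ of the solution of \eqref{linear} with $w(-t_L)=0$, and put $\rho_L=|b_L|/|b|$. Gronwall's inequality gives $\rho_L\to1$ as $L\to\infty$. Given $\lambda>0$, let $\nu(s)$ be the number of points with $|z|^2=s|b|^2$ on the conic
\begin{equation}
\Gamma=\{z:P(z)=0\},\qquad P(z)=|\Phi(z)|^2-|z|^2+\lambda|b|^2.
\end{equation}
Note that $\nu(s)=0$ for $s<\lambda$.

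\begin{theorem}
\label{thm:count}
Fix $n\ge2$, $0<\lambda<1$, $\kappa>\ln(1/\lambda)$, and a sufficiently large $L$. Let $\mu=\lambda\mu_*$. Then $N_n$ is finite for small $\eps$, and
\begin{equation}
\lim_{\eps\to0}\Bigl(\frac{2\pi\mu}{\omega}\Bigr)^{n-1}N_n
=\frac12\int_\Delta\ \prod_{j=1}^{n-1}\nu(s_j)\,\frac{ds_j}{s_j},
\label{count}
\end{equation}
where $\Delta$ is given by $0<s_1<\rho_L^2$ and $0<s_{j+1}<s_j-\lambda$.
\end{theorem}

By \eqref{line},
\begin{equation}
P(s\bar b)=(1+2s+\lambda)|b|^2.
\label{Pline}
\end{equation}
Thus $P$ changes sign on the circle, and $\nu(s)\ge2$, whenever $s>(1+\lambda)^2/4$. For every $\delta$, the limit \eqref{count} is therefore positive if
\[
\tfrac14(1+\lambda)^2+(n-2)\lambda<\rho_L^2.
\]
As $L\to\infty$, this condition becomes $\lambda<1$ for $n=2$ and $\lambda<2\sqrt3-3$ for $n=3$.

When $\delta=0$, $S$ is the identity and $\Gamma$ is a line. Then $\nu=2$ above $(1+\lambda)^2/4$ and $\nu=0$ below, which gives $N_2$ in \eqref{headline}. Letting $L\to\infty$ and then $\lambda\to0$ in \eqref{count} yields, to leading order,
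\begin{equation}
N_2\approx\frac{\omega\ln2}{\pi\mu},\qquad N_n\approx\frac{2^{n-2}}{(n-1)!}\,N_2^{\,n-1}.
\end{equation}
In this limit the counts depend only on the quality factor $\omega/\mu$.

\section{Reduction to an iterated map}
\label{sec:map}

\subsection{Preliminaries}

Write $\gamma=\eps^2+\mu$. Every launch has $H\le1$, which we assume from now on. For small $\eps$, the ball cannot cross the line where $U=2$, and $h>-1$ to the right of that line. Hence $|\dot x|\le2$.

For $x\ge L-1$, $|\dot x|\le3$ and $\eps|w|$ small, equation \eqref{ode} gives
\begin{gather}
\ddot x+\mu\dot x=-uf,\qquad f=\Lambda\,(1-\alpha u^{\alpha-1}-\eps^2a),
\label{xfar}\\
|f-1|+|f_x|+|f_{\dot x}|\le C_0\bigl(u^{\alpha-1}+\eps^2+\eps^2|w|^2\bigr),
\label{fbound}
\end{gather}
with $C_0$ independent of $L$. We take $L$ so large that $\frac12\le f\le2$ in this region. If $w$ is bounded, then $f_w=O(\eps^2)$ and
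\begin{equation}
\dot w=i\omega w+B,\qquad B=-\mu\Re w-\delta^2\omega^3\eps^2\,\Im w\,\Re(w^2)+O(\eps^4+u),
\label{wfar}
\end{equation}
with $B_w=O(\gamma+u)$ and $B_x,B_{\dot x}=O(u)$. These functions are analytic, and the bounds persist when $x$, $\dot x$, $a$ and $\dot a$ are given small imaginary parts.

Call a crossing of $x=L$ \emph{near-critical} if $|w|\le M$ and $|H|\le M\gamma$, for a constant $M$. Below, $c$ and $C$ denote positive constants that may depend on $M$ and $L$. All $o(\cdot)$ terms are uniform over such crossings as $\gamma\to0$.

At an inward crossing, let $z^-$ be the incoming amplitude of the solution of \eqref{linear} that has the observed $w$ at time $-t_L$. At an outward crossing, define $z^+$ in the same way using time $t_L$. With $d=\int_{t_L}^\infty2\cT\,dt$ along the separatrix, set
\[
H^\pm=H\mp\mu d,\qquad E^\pm=H^\pm-\tfrac12\eps^2|z^\pm|^2.
\]
A bounce takes ``$-$'' data to ``$+$'' data, and an excursion does the reverse.

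\subsection{Bounces and excursions}

\begin{lemma}
\label{lem:bounce}
After a near-critical inward crossing, $x$ passes through one minimum and returns transversally to $L$, with
\[
z^+=\Phi(z^-)+o(1),\qquad H^+=H^--\mu D+o(\mu).
\]
\end{lemma}

\begin{proof}
In the variables $(x,\dot x,w)$, the equations are smooth in $\eps^2$ and $\mu$. Over bounded times, the solution is thus within $o(1)$ of the separatrix and of a solution of \eqref{linear}. By \eqref{energy}, the energy lost is $\mu(D-2d+o(1))$.
\end{proof}

\begin{lemma}
\label{lem:exc}
Fix $K>0$. Let an excursion of duration $T$ begin at a near-critical crossing.
\begin{enumerate}
\item[(a)] If $\mu T\ge K$, then $E^+\ge-o(\gamma)$.
\item[(b)] If $\mu T\le K$, it ends at a near-critical crossing (with a larger $M$), and
\[
E^\pm=-\frac{2\pi^2}{T^2}+o(\gamma),\qquad
-o(\mu)\le H^+-H^-\le C\mu\eps^2T+o(\mu).
\]
\item[(c)] If $\gamma T\le K$, then $z^-=z^+e^{-\mu T/2+i\theta}+o(1)$, where
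\[
\theta=\omega(T+2t_L)-\frac{\delta^2\omega^3\eps^2}{4\mu}\,|z^+|^2\,(1-e^{-\mu T}).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let the excursion start at $t=0$. The first three steps use only $H\le1$ and $|w(0)|\le M$.

\emph{Step 1: bounds.} While $\eps|w|$ stays small, integrating \eqref{xfar} gives
\begin{equation}
\int_0^tu\,dt'\le2\bigl(\dot x(0)-\dot x(t)\bigr)\le8.
\label{intu}
\end{equation}
The quantity $I=(1+\delta^2\eps^2\omega^4a^2)\dot a^2+\omega^2a^2$ is proportional to the transverse energy at $u=0$, and satisfies $\dot I\le Cu(1+I)$. So $w$ is bounded throughout the excursion. The same integration gives $x\le L+4/\mu$, so \eqref{intu} also shows that $T<\infty$.

\emph{Step 2: time of flight.} Let $T'=\min(T,K/\mu)$. Let $t_*$ maximize $x$ on $[0,T']$, and put $u_*=u(t_*)$. Since $e^{\mu t}\dot x$ strictly decreases, $x$ is monotone on each side of $t_*$. Moreover,
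\begin{equation}
\frac{d}{dt}\bigl(e^{2\mu t}\dot x^2\bigr)=2e^{2\mu t}f\,\dot u.
\label{flight}
\end{equation}
Integration from $t_*$ gives $\dot x^2\ge c(u-u_*)$. Since
\begin{equation}
\int_{u_*}^\infty\frac{du}{u\sqrt{u-u_*}}=\frac{\pi}{\sqrt{u_*}},
\label{period}
\end{equation}
we obtain $u_*\le C/T'^2$. If $\mu T\le K$, then $\dot x(t_*)=0$, and also $\dot x^2\le C(u-u_*)$.

\emph{Step 3: longitudinal energy.} Put $\cE=\frac12(1+\delta^2U'^2)\dot x^2+U$. Then
\begin{equation}
\dot\cE=-\mu(1+\delta^2U'^2)\dot x^2+O(\eps^2|\dot u|),\qquad
H=\cE+\tfrac12\eps^2|w|^2+O(\eps^2u+\eps^4).
\label{long}
\end{equation}
If $\mu T\le K$, then $\dot x^2\le Cu$, and \eqref{intu} gives
\begin{equation}
\cE(t)=U(x(t_*))+O(\gamma)\qquad\text{on }[0,T].
\label{Econst}
\end{equation}

\emph{Step 4: parts (a) and (b).} Fix $R>L$. Write $o_R(1)$ for a quantity that vanishes when first $\gamma\to0$ and then $R\to\infty$. The ball follows the separatrix from $L$ to $R$, and arrives with $\cE=E^++\gamma\,o_R(1)$. From there to $t_*$, $\cE$ increases by at most $C\eps^2e^{-R}$. If $\mu T\ge K$, then $\cE(t_*)\ge-u_*\ge-C\mu^2$. This proves (a).

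Now let $\mu T\le K$. By \eqref{Econst}, $u_*=O(\gamma)$, the final crossing is near-critical, and the return from $R$ to $L$ also follows the separatrix. At $x=R$ we have $|\dot x|\le Ce^{-R/2}$. As in \eqref{intu}, the integrals of $u$ and of $\dot x^2$ over the part $x\ge R$ are then $O(e^{-R/2})$. Hence \eqref{long} gives $E^\pm=-u_*+o(\gamma)$.

By Step 2, $T$ is comparable to $u_*^{-1/2}$. Along a sequence with $u_*=o(\gamma)$, the formula for $E^\pm$ follows at once. Along one with $u_*\ge c\gamma$, we have $\mu T\to0$, and \eqref{flight} gives $\dot x^2=2(u-u_*)(1+o_R(1))$ for $x\ge R$. Then \eqref{period} yields $T^2u_*\to2\pi^2$, and the formula follows again.

The two legs with $x\le R$ contribute $2d+o_R(1)$ to $\int2\cT\,dt$. The rest contributes between $0$ and $C(e^{-R/2}+\eps^2T)$. This completes (b).

\emph{Step 5: part (c).} Over $x\ge R$, the remainder in \eqref{wfar} has integral $o_R(1)$. In the rotating variable $z=e^{-i\omega(t+t_L)}w$, the other terms are periodic in time, with size and Lipschitz constant $O(\gamma)$. Since $\gamma T\le K$, Gronwall's inequality lets us drop the remainder at a cost $o_R(1)$. By the averaging theorem,\cite{SVM} solutions of such a periodic system stay within $O(\gamma)$ of solutions of its time average for times $O(1/\gamma)$. The averaged equation is
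\[
\dot z=-\tfrac12\mu z-\tfrac i4\delta^2\omega^3\eps^2|z|^2z.
\]
At the two passages through $x=R$, $z$ equals $z^+$ and $z^-e^{-i\omega(T+2t_L)}$ respectively, up to $o_R(1)$. Solving the averaged equation gives (c).
\end{proof}

\begin{lemma}
\label{lem:low}
(a) If $H\le e^{-L}$, then $\frac12\le f\le2$ for $x\ge L-1$. An excursion with $H\le e^{-L}$ and $T\ge\kappa/\mu$ reaches a point where $u\le C\mu^2$ and $H\ge-C\mu^2$.

(b) For a suitable $M$, every launch that escapes after two or more bounces is near-critical.
\end{lemma}

\begin{proof}
For $x\ge L-1$ we have $h\ge\frac14\omega^2y^2-2u$. Thus $\eps|w|=O(e^{-L/2})$, and \eqref{fbound} applies. Step 2 above used only the bounds on $f$, so it gives $u_*\le C\mu^2$. At that point $H\ge-2u_*$.

For (b), part (a) shows that the launch has $H\ge-C\mu^2$. Suppose it has $H\ge0$. At $\eps=\mu=0$, the orbits with $0\le H\le1$ form a compact family returning transversally to $x=L$. So the ball returns with $w$ bounded, having lost energy $O(\mu)$. Since $\mu T_1\le\kappa$, equations \eqref{long} and \eqref{Econst} give $H\le C\gamma$.
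\end{proof}

\section{The friction thresholds}
\label{sec:threshold}

We now prove Theorem~\ref{thm:threshold}. A subscript $j$ marks data just after the $j$th bounce. Write $\lambda=\mu/\mu_*$, $\cH_j=H_j^+/H_*$ and $\rho_j=|z_j^+|/|b|$. Then $E_j^+/H_*=\cH_j-\rho_j^2$, and $z_1^+=b_L+o(1)$.

\subsection{Too much friction}

For (ii), choose $L$ with $\rho_L^2<1+\eta/2$. The hypothesis makes $\gamma$ comparable to $\mu$. Suppose a launch escapes after $n$ or more bounces. By Lemmas~\ref{lem:bounce}--\ref{lem:low}, its first $2n$ crossings are near-critical. The first excursion is not an escape, so $E_1^+\le o(\mu)$. Therefore
\begin{equation}
H_n^+\le\rho_L^2H_*-(n-1)\mu D+o(\mu).
\label{budget}
\end{equation}
The right side is at most $-c\mu$. For a large fixed $R$, the ball then has $H\le-c\mu/2$ on first reaching $x=R$ in its $n$th excursion. Since $H$ decreases, Lemma~\ref{lem:low}(a) rules out escape on this or any later excursion.

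For (iii), a launch that escapes after two or more bounces has $H\le M\gamma\le e^{-L}$. After each inward crossing, $\ddot x+\mu\dot x\le-e^{-L}/2$ until the ball reaches $L-1$, which it therefore does in bounded time. By the Cauchy--Schwarz inequality, it loses energy at least $c\mu$ on the way. By Lemma~\ref{lem:low}(a), the total loss before escape is at most $C\gamma$. So there are at most $C\gamma/\mu$ bounces, which proves (iii).

\subsection{Construction of the windows}

In (i), $\gamma$ is comparable to $H_*$. Put $\sigma=\min(\eta/10,\,1/(4\|S\|))$, so that $(n-1)\lambda\le1-10\sigma$. Choose $L$ with $|\rho_L-1|<\sigma$. Let $J_1$ be a compact interval of speeds on which $\cH_1$ has range $[1-6\sigma,\,1-5\sigma]$.

We construct compact intervals $J_1\supset\dots\supset J_{n-1}$ such that, on $J_j$, the ball makes $j$ bounces without a prior escape, and:
\begin{enumerate}
\item $|\rho_j-1|\le\sigma$ and $\cH_j=\cH_1-(j-1)\lambda(1+o(1))$;
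\item $E_j^+/H_*$ varies by at least $\sigma/2$;
\item $z_j^+$ avoids a fixed ray from the origin.
\end{enumerate}
These properties hold for $j=1$. Property 1 keeps all outward crossings near-critical with a single $M$, so the $o(1)$ terms are uniform in $j$ and $n$.

Assume the properties for some $j\le n-1$. Then $-2\le E_j^+/H_*\le-3\sigma$, so Lemma~\ref{lem:exc}(a) excludes escape. By Lemma~\ref{lem:exc}(b), $T_j$ is comparable to $1/\eps$, and by property 2 it varies by at least $c/\eps$ across $J_j$. Lemmas~\ref{lem:bounce} and~\ref{lem:exc} now give
\[
\cH_{j+1}=\cH_j-\lambda(1+o(1)),\qquad z^-=z_j^+e^{i\omega(T_j+2t_L)}+o(1).
\]
By property 3, the argument of $z_j^+$ varies by less than $2\pi$. The continuous function $z^-$ therefore takes every direction on $J_j$. By \eqref{line}, $\rho_{j+1}\ge2-\sigma-o(1)$ where $z^-$ points along $\bar b$, and $\rho_{j+1}\le\sigma+o(1)$ where it points along $-\bar b$.

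If $j<n-1$, choose $J_{j+1}$ between these two speeds so that $\rho_{j+1}$ has range $[1-\sigma,1+\sigma]$. Property 1 follows. Property 2 holds because $\rho_{j+1}^2$ varies by $4\sigma$, while $\cH_{j+1}$ varies by at most $\sigma+o(1)$. For property 3, the ellipse $\Phi(\{|z|=|b|\})$ passes through $0$, so it lies in a half-plane with $0$ on its boundary. The point $z_{j+1}^+$ is within $|b|/4+o(1)$ of this ellipse and has modulus at least $0.9|b|$. It therefore avoids the outward normal ray at $0$.

If $j=n-1$, take the speed at which $z^-$ points along $-\bar b$. There $E_n^+/H_*\ge4\sigma-\sigma^2-o(1)$, so Lemma~\ref{lem:exc}(b) forces $\mu T_n>\kappa$. All the inequalities on the durations are strict, and they persist for nearby speeds. This proves (i). \qed

\section{Counting the windows}
\label{sec:count}

Throughout this section $\mu=\lambda\mu_*$, with $\lambda$ fixed. The estimates so far cannot bound $N_n$ from above, because a small error could split one window into many. We exclude this by continuing the excursions to complex durations.

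\subsection{Excursions of prescribed duration}

We regard amplitudes as vectors in $\mathbb R^2$ and complexify them to $\mathbb C^2$. Call a family of maps \emph{uniformly analytic} if each extends holomorphically to a complex ball about every point of its domain, with radius and bound independent of $\eps$. By Cauchy's estimates, compositions of such maps are uniformly analytic.

The bounce map $(H^-/\eps^2,z^-)\mapsto(H^+/\eps^2,z^+)$ is uniformly analytic on bounded sets. Indeed, it is a transversal passage of bounded duration for an analytic equation, and \eqref{energy} bounds the change in $H/\eps^2$.

\begin{lemma}
\label{lem:analytic}
Fix $M$, and let $\eps$ be small. For $1/(M\eps)\le T\le M/\eps^2$ and $|z|\le M$, there is exactly one excursion with duration $T$ and $z^+=z$. Its initial energy $H^+(T,z)$ is strictly increasing in $T$. The map $(T,z)\mapsto(H^+/\eps^2,H^-/\eps^2,z^-)$ is uniformly analytic.
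\end{lemma}

\begin{proof}
By Steps 2 and 3 of Lemma~\ref{lem:exc}, every such excursion is near-critical. We start from any near-critical excursion $(x,w)$ with $T=O(\eps^{-2})$ and perturb it.

\emph{A linear estimate.} For complex $\xi\in C^1[0,T]$ vanishing at both ends, put
\[
\|\xi\|=\eps^{-2}\Bigl(\sup|\xi'|+\int_0^Tu|\xi|\,dt\Bigr).
\]
Then $\sup|\xi|\le T\sup|\xi'|\le C\|\xi\|$. We claim that the solution of
\begin{equation}
\xi''+\mu\xi'-u\xi=g,\qquad\xi(0)=\xi(T)=0,
\label{bvp}
\end{equation}
satisfies $\|\xi\|\le3\eps^{-2}\int|g|$. Since $u>0$, the maximum principle shows that the problem is uniquely solvable and that its Green's function has one sign. So $|\xi|\le\hat\xi$, where $\hat\xi$ is the solution with right side $-|g|$. Integrating the equation for $\hat\xi$, and using $\hat\xi'(T)\le0$, gives
\[
|\xi'(0)|+\int u|\xi|\le\hat\xi'(0)+\int u\hat\xi\le\int|g|.
\]
Integrating $(e^{\mu t}\xi')'=e^{\mu t}(u\xi+g)$ then gives $|\xi'|\le2\int|g|$. The claim follows.

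\emph{Complex perturbation.} Let $\vartheta\in\mathbb C$ and $\zeta\in\mathbb C^2$ have size less than $r$. We insert the extra time $\vartheta$ at the turning point. Take a fixed smooth bump $\chi$ of integral one, translated to have support in $[t_*,t_*+1]$. Replace $dt$ by $q\,dt$, where $q=1+\vartheta\chi$. On the support of $\chi$ we have $u+|\dot x|\le C\eps^2$, because $u_*=O(\eps^2)$ and $\dot x(t_*)=0$.

We seek a solution $(x+\xi,W)$ with $W(0)=w(0)+\zeta$. Then $W$ obeys \eqref{wfar} with its right side multiplied by $q$, and $\xi$ obeys \eqref{bvp} with
\begin{align*}
g={}&\bigl[q'/q-\mu(q-1)\bigr](\dot x+\xi')\\
&-u\Bigl[q^2e^{-\xi}f\bigl(x+\xi,(\dot x+\xi')/q,W\bigr)-f(x,\dot x,w)+\xi\Bigr].
\end{align*}
Let $\|\xi\|\le\sigma$, with $\sigma$ small, and first solve for $W$. Since $\int(\gamma+u)\,dt\le C$, Gronwall's inequality and the bounds on $B$ give $\sup|W-w|\le C(r+\eps^2)$. They also show that $\xi\mapsto W$ has Lipschitz constant $C\eps^2$.

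At $\xi=0$ we have $\int|g|\le Cr\eps^2$. This uses the smallness of $u$ and $\dot x$ on the support of $\chi$, and $f_w=O(\eps^2)$. For two choices of $\xi$, \eqref{fbound} and \eqref{intu} give
\[
\eps^{-2}\int|g_1-g_2|\le\bigl[C_1e^{-(\alpha-1)L}+C(r+\sigma+\eps^2)\bigr]\,\|\xi_1-\xi_2\|,
\]
where $C_1$ depends only on $C_0$. Take $L$ large, then $\sigma$ small, then $r$ small compared with $\sigma$. The bracket is then below $1/6$, and solving \eqref{bvp} is a contraction of the ball $\|\xi\|\le\sigma$.

The fixed point is holomorphic in $(\vartheta,\zeta)$. It changes $\dot x$ at both ends by $O(\eps^2)$, so $H^\pm/\eps^2$ and $z^-$ remain bounded. For real parameters it is real, and $x+\xi>L$ in the interior because $f>0$. It is then an excursion of duration $T+\vartheta$.

\emph{Existence and uniqueness.} Fix $z$, and consider $T$ as a smooth function of $E^+\in[-M'\eps^2,M'\eps^2]$, with $M'$ large. By Lemma~\ref{lem:exc}, $T<1/(M\eps)$ at the left end and $T>2M/\eps^2$ at the right end. Wherever $T\le2M/\eps^2$, the family just constructed is a differentiable right inverse, so $dT/dE^+\ne0$. A component of $\{T<2M/\eps^2\}$ missing the left end would contain an interior minimum. This set is therefore a single interval, on which $T$ strictly increases. Existence, uniqueness and monotonicity follow, and the local families provide the holomorphic extensions.
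\end{proof}

\subsection{Edges of windows}

We now prove Theorem~\ref{thm:count}. Choose $L$ so large that $e^{-\kappa}\rho_L^2<\lambda$. Call a launch an \emph{edge} if $T_j<\kappa/\mu$ for $j<n$ and $T_n=\kappa/\mu$.

Every endpoint of an $n$-bounce window is an edge. To see this, note that by continuity an endpoint has $T_j\le\kappa/\mu\le T_n$ for $j<n$, with at least one equality. Suppose $T_j=\kappa/\mu$ for some $j<n$. As in \eqref{budget}, $\cH_j\le\rho_L^2+o(1)$. By Lemma~\ref{lem:exc}, this excursion has $E^\pm=o(\eps^2)$ and multiplies the energy by $e^{-\kappa}$, up to $o(\eps^2)$. Hence $\cH_n\le e^{-\kappa}\rho_L^2-\lambda+o(1)$, which contradicts Lemma~\ref{lem:exc}(a) for the $n$th excursion.

The proof of Lemma~\ref{lem:low}(b) applies to edges, so they are near-critical and have $T_j\ge c/\eps$. We describe them as zeros of a map $G$ of $n$ variables. These are the launch energy $\cH_0=H^-/H_*$ and the durations $\mathbf T=(T_1,\dots,T_{n-1})$, with $T_n=\kappa/\mu$ held fixed. Apply the bounce map to the launch to get $(H_1^+,z_1^+)$. Given $(H_j^+,z_j^+)$, record the mismatch
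\[
G_j=\bigl(H_j^+-H^+(T_j,z_j^+)\bigr)/H_*.
\]
Then follow the excursion labeled $(T_j,z_j^+)$ to its end, and apply the bounce map to get $(H_{j+1}^+,z_{j+1}^+)$. The map $G=(G_1,\dots,G_n)$ is uniformly analytic. Its real zeros with $T_j<\kappa/\mu$ for $j<n$ are exactly the edges.

Take any sequence $\eps\to0$ and base durations $T_j^0\in[c/\eps,\kappa/\mu]$, and write $T_j=T_j^0+\vartheta_j$. Pass to a subsequence along which $e^{i\omega T_j^0}$ converges and
\[
\mu T_j^0\to\tau_j,\qquad\frac{2\pi^2}{H_*(T_j^0)^2}\to k_j.
\]
Set $k_n=0$. By Lemmas~\ref{lem:bounce} and~\ref{lem:exc}, $G$ converges at real points to the map $G^0$ given by
\begin{equation}
G_1^0=\cH_0-\lambda-\rho_1^2+k_1,\qquad
G_{j+1}^0=s_j-k_j-\lambda-\rho_{j+1}^2+k_{j+1}.
\label{limit}
\end{equation}
Here $z_1=b_L$, $\rho_j=|z_j|/|b|$, $s_j=e^{-\tau_j}\rho_j^2$, and
\[
z_{j+1}=\Phi(\zeta_j),\qquad\zeta_j=z_j\,e^{-\tau_j/2+i\omega\vartheta_j+i\psi_j},
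\]
where $\psi_j$ is an affine function of $|z_j|^2$. By Montel's theorem and the identity theorem, the convergence is uniform, with all derivatives, on a complex neighborhood of each real point.

\begin{lemma}
\label{lem:cube}
For small $\eps$, the number of edges with $\mathbf T$ in a unit cube is bounded independently of $\eps$ and of the cube.
\end{lemma}

\begin{proof}
We first show that each real zero of $G^0$ is isolated in $\mathbb C^n$. At such a zero, \eqref{limit} shows that $\rho_j^2-k_j$ decreases with $j$, ending at $\rho_n^2\ge0$. Hence $s_j\ge\lambda$, and $\zeta_j\ne0$, for $j<n$.

The system is triangular: $G_1^0$ fixes $\cH_0$, and $G_{j+1}^0$ depends only on $\vartheta_1,\dots,\vartheta_j$. With the earlier variables fixed at the zero, $G_{j+1}^0$ is a trigonometric polynomial in $\omega\vartheta_j$. Its first harmonic is $-2\Re(\bar b\,S\zeta_j)/|b|^2$, which is not identically zero. Solving the equations in order shows that the zero is isolated.

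Suppose the lemma fails. Since $\cH_0$ is bounded on edges, there is then a sequence $\eps\to0$ of edges with unboundedly many others within distance $o(1)$ in $(\cH_0,\mathbf T)$. Use them as base points. A subsequence converges to a real zero of $G^0$, which is isolated. By Rouch\'e's theorem in several variables,\cite{Lloyd} if $|G-G^0|<|G^0|$ on a small sphere, then $G$ and $G^0$ have the same finite number of zeros inside, counted with multiplicity. This is a contradiction.
\end{proof}

\subsection{The density of edges}

By Lemma~\ref{lem:cube}, there are finitely many edges, and so finitely many windows. Give each edge a weight $p\in\{0,1,2\}$, the number of windows that it bounds. The weights sum to $2N_n$.

Choose a continuous, compactly supported $\varphi\ge0$ on $\mathbb R^{n-1}$ whose translates by $(2\pi/\omega)\mathbb Z^{n-1}$ sum to one. Define
\[
\mathcal N_\eps(\tau)=\sum_{\rm edges}p\,\varphi(\mathbf T-\tau/\mu).
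\]
Since $\int\varphi=(2\pi/\omega)^{n-1}$,
\begin{equation}
\int\mathcal N_\eps\,d\tau=2N_n\Bigl(\frac{2\pi\mu}{\omega}\Bigr)^{n-1}.
\label{total}
\end{equation}
The functions $\mathcal N_\eps$ are uniformly bounded, by Lemma~\ref{lem:cube}. They vanish outside an $O(\mu)$ neighborhood of $[0,\kappa]^{n-1}$.

Fix $\tau\in(0,\kappa)^{n-1}$ and take base durations $\tau/\mu$. All $k_j$ now vanish. The equation $G_{j+1}^0=0$ says that $\zeta_j\in\Gamma$, and it implies $\rho_{j+1}^2=s_j-\lambda$. At any real zero, therefore,
\begin{equation}
s_1=e^{-\tau_1}\rho_L^2,\qquad s_{j+1}=e^{-\tau_{j+1}}(s_j-\lambda).
\label{radii}
\end{equation}
As $\vartheta_j$ runs over one period, $\zeta_j$ runs once around the circle $|z|^2=s_j|b|^2$. So $G^0$ has exactly $\prod_j\nu(s_j)$ real zeros per period cell.

These zeros are nondegenerate for almost every $\tau$. Indeed, a quadratic whose zero set has two singular points is a constant times a square. By \eqref{Pline}, $P$ changes sign, so $\Gamma$ has at most one singular point. By Sard's theorem, almost every circle about $0$ meets $\Gamma$ transversally. For almost every $\tau$, the triangular Jacobian of $G^0$ thus has nonzero diagonal at every real zero.

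For such $\tau$, the implicit function theorem gives exactly one zero of $G$ near each real zero of $G^0$, and on compact sets there are no others. Each of these edges has weight one. To see this, note that $G_1=\dots=G_{n-1}=0$ along the curve of actual launches. Nondegeneracy forces $G_n$ to change sign at the edge. By the monotonicity in Lemma~\ref{lem:analytic}, $T_n-\kappa/\mu$ changes sign too.

It follows that $\mathcal N_\eps(\tau)\to\prod_j\nu(s_j)$ for almost every $\tau$, whichever subsequence was chosen. Apply dominated convergence to \eqref{total}, and change variables by \eqref{radii}, for which $d\tau=\prod_jds_j/s_j$. The restrictions $\tau_j<\kappa$ can be dropped, since $\tau_j\ge\kappa$ gives $s_j<\lambda$ and $\nu(s_j)=0$. The result is \eqref{count}. \qed

\section{Conclusions and a proposed experiment}
\label{sec:end}

At weak coupling, the rolling ball has the whole hierarchy of resonance windows, even on a steep surface. Friction removes that hierarchy one order at a time, at the levels $\mu_*/(n-1)$, and formula \eqref{count} counts what remains.

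The results have limits. We give no numerical value for $\gamma_0$, so we cannot certify that the existing apparatus, with $\eps\approx\frac14$, lies in the proven range. Where the integral in \eqref{count} vanishes but $(n-1)\lambda<1$, we show only that windows exist and that $N_n=o(\mu^{1-n})$. We do not treat a ball that is free to spin about the normal, and nothing here is a statement about the $\varphi^4$ equation itself.

One prediction seems well suited to the laboratory. Since $\mu_*$ is proportional to $\eps^2$, one could roll the same ball on a series of surfaces that differ only in $\eps$. If friction is weak and viscous, escapes after two, three and four bounces should first become possible at couplings in the ratios $1:\sqrt2:\sqrt3$. These ratios involve no fitted constants.

\appendix
\section{The first bounce excites the transverse mode}

We show that $b\ne0$ for $\delta=0$, and for all $\delta$ outside a discrete set.

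Let $\delta=0$, so that $b=-\int e^{-i\omega t}e^{-\xS}\,dt$. For $t>0$, the function $V=e^{\xS/2}$ is the inverse of
\[
t(V)=\sqrt2\int_1^V\bigl(1-s^{-2(\alpha-1)}\bigr)^{-1/2}\,ds.
\]
For $V$ in the upper half-plane, $V^{-2(\alpha-1)}$ has argument in $(-2\pi,0)$. The principal square root therefore gives $\Re t'(V)>0$, so $t$ is injective there. It extends continuously to the real axis and tends to infinity with $V$. It maps $[1,\infty)$ to the real axis, $[0,1]$ to the imaginary axis, and the negative axis into $\Re t\le0$.

The boundary of the image thus misses the open first quadrant. The image meets that quadrant, so it contains it. Consequently $V$, as a function of $t^2$, is positive on $(0,\infty)$ and extends to a holomorphic self-map of the upper half-plane.

Any such function is a Bernstein function. Its negative powers are completely monotone, and hence are Laplace transforms of positive measures.\cite{SSV} So $e^{-\xS}=V^{-2}$, which is integrable, is a positive mixture of Gaussians in $t$. Its Fourier transform is positive, and $b<0$ for every $\omega$.

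For general $\delta$, use the time $s$ along the $\delta=0$ separatrix as independent variable, so that $dt/ds=(1+\delta^2U'^2)^{1/2}$. Equation \eqref{linear} becomes a linear system for $(a,\dot a)$ whose coefficients are holomorphic in $\delta$ near the real axis. They differ from those of the free oscillator by $O(s^{-2})$, locally uniformly in $\delta$. The Volterra series for the solution vanishing at $s=-\infty$ therefore converges locally uniformly, and $|b|^2$ is real-analytic in $\delta$. It is positive at $\delta=0$, so its zeros are isolated.

\begin{thebibliography}{18}
\bibitem{GRBM} R.~H. Goodman, A. Rahman, M.~J. Bellanich, and C.~N. Morrison, ``A mechanical analog of the two-bounce resonance of solitary waves: Modeling and experiment,'' Chaos \textbf{25}, 043109 (2015); arXiv:1503.08315.
\bibitem{CSW} D.~K. Campbell, J.~F. Schonfeld, and C.~A. Wingate, ``Resonance structure in kink-antikink interactions in $\varphi^4$ theory,'' Physica D \textbf{9}, 1 (1983).
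\bibitem{AOM} P. Anninos, S. Oliveira, and R.~A. Matzner, ``Fractal structure in the scalar $\lambda(\varphi^2-1)^2$ theory,'' Phys. Rev. D \textbf{44}, 1147 (1991).
\bibitem{GHW} R.~H. Goodman, P.~J. Holmes, and M.~I. Weinstein, ``Interaction of sine-Gordon kinks with defects: Phase space transport in a two-mode model,'' Physica D \textbf{161}, 21 (2002).
\bibitem{GH} R.~H. Goodman and R. Haberman, ``Chaotic scattering and the $n$-bounce resonance in solitary-wave interactions,'' Phys. Rev. Lett. \textbf{98}, 104103 (2007).
\bibitem{G08} R.~H. Goodman, ``Chaotic scattering in solitary wave interactions: A singular iterated-map description,'' Chaos \textbf{18}, 023113 (2008).
\bibitem{CKT} R. Camassa, G. Kova\v{c}i\v{c}, and S.-K. Tin, ``A Melnikov method for homoclinic orbits with many pulses,'' Arch. Ration. Mech. Anal. \textbf{143}, 105 (1998).
\bibitem{GGS} O.~M.~L. Gomide, M. Guardia, and T.~M. Seara, ``Critical velocity in kink-defect interaction models: Rigorous results,'' arXiv:1811.03699.
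\bibitem{DR} P. Dorey and T. Roma\'nczukiewicz, ``Resonant kink-antikink scattering through quasinormal modes,'' Phys. Lett. B \textbf{779}, 117 (2018).
\bibitem{CM} J.~G.~F. Campos and A. Mohammadi, ``Quasinormal modes in kink excitations and kink-antikink interactions: A toy model,'' arXiv:1905.00835.
\bibitem{CMS} J.~G.~F. Campos, A. Mohammadi, and F.~C. Simas, ``Resonance windows in rapidly collapsing false vacuum bubbles,'' arXiv:2611.37463.
\bibitem{Moser} J. Moser, \emph{Stable and Random Motions in Dynamical Systems} (Princeton University Press, 1973).
\bibitem{Shil} L.~P. Shilnikov, ``On a Poincar\'e--Birkhoff problem,'' Math. USSR Sb. \textbf{3}, 353 (1967).
\bibitem{KE} J. Koiller and K. Ehlers, ``Rubber rolling over a sphere,'' Regul. Chaotic Dyn. \textbf{12}, 127 (2007).
\bibitem{SVM} J.~A. Sanders, F. Verhulst, and J. Murdock, \emph{Averaging Methods in Nonlinear Dynamical Systems}, 2nd ed. (Springer, 2007), Chap.~2.
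\bibitem{Lloyd} N.~G. Lloyd, ``Remarks on generalising Rouch\'e's theorem,'' J. London Math. Soc. \textbf{20}, 259 (1979).
\bibitem{SSV} R.~L. Schilling, R. Song, and Z. Vondra\v{c}ek, \emph{Bernstein Functions: Theory and Applications}, 2nd ed. (De Gruyter, 2012), Chaps.~1, 3 and 6.
\end{thebibliography}

\end{document}
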